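\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
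\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title[A closed formula for the quadratic count of twisted cubics]{A Closed Formula for the Quadratic Count of Twisted Cubics over Any Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the quadratic count of twisted cubics on a complete intersection over every field, including those of characteristic $2$ and $3$. Its class in the Witt ring is an integer, which we compute in closed form. For odd degrees we show that this integer is positive and find its asymptotics, giving a lower bound for the number of real twisted cubics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ellingsrud and Str{\o}mme \cite{ES} count the twisted cubics on a complete intersection $X\subset\P^n$ of multidegree $(m_1,\dots,m_r)$ as the top Chern number $N$ of a vector bundle $\sE$ on the twisted cubic component $H_n$ of the Hilbert scheme. When $\sE$ is relatively oriented and the base field $k$ has characteristic $\neq2,3$, Levine and Pauli \cite{LP} refine $N$ to an element $Q$ of the Grothendieck--Witt ring $\GW(k)$. They prove that
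\begin{equation}\label{eq:LP}
Q=s+\frac{N-s}{2}\cdot H+\epsilon_1(\<2\>-1)+\epsilon_2(\<3\>-1)+\epsilon_3(\<6\>-1),
\end{equation}
where $H=\<1\>+\<-1\>$. The constants $\epsilon_i$ are left undetermined. The signature $s$ is expressed as a sum over fixed points, which they evaluate by computer for $n\le12$. They obtain no closed formula, and no general statement that $s\neq0$.

In this paper we remove the correction terms and the restriction on the characteristic, and we evaluate $s$ in all cases. Throughout, $m_1,\dots,m_r\ge2$ and $\sum_j(3m_j+1)=4n$, which says that $\sE$ has rank $\dim H_n$. Equivalently, there is an integer $d\ge1$ with
\[
\dim X=n-r=3d,\qquad \sum_j(m_j-1)=4d.
\]
We put $c=\sum_j\binom{m_j}2$. If all the $m_j$ are odd, then $c$ is even, and we set
\begin{gather*}
P=\prod_jm_j!!,\qquad s_0=\frac{\prod_j(3m_j)!!}{3^{n+1}},\\
A(t)=\prod_j\Bigl(m_j\prod_{i=1}^{m_j-1}\bigl(i+(m_j-i)t\bigr)\Bigr),\qquad
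B(t)=\prod_j\prod_{i=1}^{(m_j-1)/2}(1-4i^2t^2).
\end{gather*}
We write $[t^d]$ for the coefficient of $t^d$ in a power series.

\begin{theorem}\label{thm:main} Let $k$ be any field.\\[3pt]
1. For general $X$, exactly $N$ geometric points of $H_n$ give curves contained in $X$. All these curves are smooth, with normal bundle $\sO_{\P^1}(-1)^{3d-1}$ in $X$.\\[3pt]
2. The bundle $\sE$ is relatively orientable if and only if $d$ is odd and $c$ is even. In this case
\[
Q=s+\frac{N-s}2\cdot H\quad\text{in }\GW(k).
\]
Here $s=0$ if some $m_j$ is even, and otherwise
\begin{equation}\label{eq:closed}
s=s_0-P\cdot[t^d]\left(\frac{(1-t)A(t)}{2(1-3t)}+\frac{tB(t)}{9-t^2}\right).
\end{equation}
3. Suppose that $\sE$ is not relatively orientable, and that $k$ is perfect of characteristic $\ne2$. Then the group $H^{4n}(H_{n,k},\sW(\det^{-1}\sE))$, which contains the Witt-valued Euler class of $\sE$, is zero.
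\end{theorem}

The orientation in (2) is defined over $\Z$, and agrees with that of \cite{LP} wherever the latter is defined. So the correction term in \eqref{eq:LP} vanishes. For the quintic threefold, $Q=765+158602805\cdot H$ over every field. Part (3) shows that the Euler class has no Witt-valued part in the remaining cases.

\begin{theorem}\label{thm:bounds} Suppose that $d$ and all the $m_j$ are odd. Then
\[
\frac{18}{245}\le\frac s{s_0}<1\qquad\text{and}\qquad \frac s{s_0}\ge1-2e^{-d/300}.
\]
The constant $18/245$ is attained exactly for the multidegree $(3,3)$. A general real complete intersection of multidegree $(m_1,\dots,m_r)$ contains at least $s$ real smooth twisted cubics.
\end{theorem}

Thus $s\sim s_0$ as $\dim X\to\infty$, uniformly in the multidegree. The table of \cite{LP} contains both cases with $d=1$ and seven of the eleven cases with $d=3$. Formula \eqref{eq:closed} gives the other four.
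\begin{center}
\begin{tabular}{|c|c|r|}
\hline
$n$&degrees&signature\\
\hline\hline
13&$(3,3,3,7)$&803806574760\\ \hline
13&$(3,3,5,5)$&251455136400\\ \hline
14&$(3,3,3,3,5)$&34474614120\\ \hline
15&$(3,3,3,3,3,3)$&4725144720\\ \hline
\end{tabular}
\end{center}
We have no comparably short formula for the rank $N$, which remains the classical number computed in \cite{ES}. We also do not know whether the real lower bound $s$ is attained.

Bachmann and Wickelgren \cite{BW} showed that an Euler number is determined by its rank and signature when the problem is smooth, proper and oriented over $\Z$. Our task is to bring twisted cubics under this principle. Smoothness of $H_3$ over a field is due to Piene and Schlessinger \cite{PS}, and to Heinrich, Skjelnes and Stevens \cite{HSS} in characteristics $2$ and $3$. Smoothness over $\Z$ requires in addition that no further component appear on reduction modulo $p$. This is proved in \cite{LP} for $p>3$, and in \S\ref{sec:Z} we treat all primes at once. In characteristic zero, Theorem~\ref{thm:main}(1) follows from Bertini's theorem \cite[Proposition 3.1]{ES}; see \cite{CR} for related results on normal bundles.

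The proof of \eqref{eq:closed} starts from the fixed point formula of \cite{LP}. Its models are the signed counts of real lines by Finashin--Kharlamov \cite{FK1} and Okonek--Teleman \cite{OT}, and the treatment of $3$-planes by coefficient extraction in \cite{FK2}. Quotients of double factorials such as $s_0$ are familiar from the mirror formulas for disk invariants \cite{PSW, JS}. Those invariants are virtual counts, which include multiple covers.

In what follows, $\GW(k)$ and $W(k)$ are formed from symmetric bilinear forms. ``General'' means that the equations of $X$ lie in a certain dense open subscheme of the affine space of all equations.

\section{The space of twisted cubics over $\Z$}\label{sec:Z}

Let $H_n\subset\Hilb^{3m+1}(\P^n_\Z)$ be the reduced closure of the locus of smooth twisted cubics in characteristic zero. It is integral, flat and projective over $\Z$, and stable under $\GL_{n+1}$. Its generic fiber has dimension $4n$.

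We begin with $n=3$ and use coordinates $x,y,z,w$. Let $\bB\subset\GL_4$ be the Borel subgroup preserving the flag $\<x\>\subset\<x,y\>\subset\<x,y,z\>$. Let $C_1$ and $C_2$ be the curves with ideals
\[
I_1=(x^2,xy,y^2),\qquad I_2=(x^2,xy,xz,y^3).
\]

\begin{lemma}\label{lem:Borel} A $\bB$-fixed geometric point of $H_3$ is equal to $C_1$ or $C_2$.
\end{lemma}

\begin{proof} Let $C$ be such a curve. We first claim that $C$ does not lie in the plane $x=0$. If it did, projection from $(1:0:0:0)$ would define a closed immersion $C\to\P^2$. This is an open condition on the irreducible scheme $H_3$. The generic twisted cubic would then be isomorphic to a plane cubic, which is impossible since their genera differ.

The ideal of $C$ is monomial. Its associated subvarieties are $\bB$-stable, so they are the line $x=y=0$ and possibly the point $o=(0:0:0:1)$. The primary component along the line is generated by monomials in $x,y$, has multiplicity three, and is $\bB$-stable. It is therefore $(x,y)^2$ or $(x,y^3)$.

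The first ideal has Hilbert polynomial $3m+1$, and then $C=C_1$. The second has Hilbert polynomial $3m$. In that case $\sI_C$ has colength one in $(x,y^3)$, with quotient supported at $o$. So it is generated by $(x,y,z)\cdot(x,y^3)$ and one of $x$, $y^3$. The claim excludes $x$, whence $C=C_2$.
\end{proof}

Applying Borel's fixed point theorem to the geometric fibers of the complement, we get the following principle.
\begin{itemize}
\item[$(*)$] A $\GL_4$-stable open subscheme of $H_3$ is all of $H_3$, provided that it contains those of $C_1,C_2$ that lie on $H_3$, in every characteristic.
\end{itemize}

\begin{lemma}\label{lem:coh} For each curve $C$ in $H_3$ and $m\ge1$, we have $H^1(\sI_C(m))=H^2(\sI_C(m))=0$.
\end{lemma}

\begin{proof} By semicontinuity and $(*)$, it suffices to treat $C_1$ and $C_2$. For $C_1$, use the resolution $0\to\sO(-3)^2\to\sO(-2)^3\to\sI_{C_1}\to0$. For $C_2$, the Koszul resolution gives the vanishing for $\sJ=(x,y^3)$. The quotient $\sJ(m)/\sI_{C_2}(m)$ has length one and is generated by the global section $xw^{m-1}$, so the vanishing passes to $\sI_{C_2}$.
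\end{proof}

Hence for $m\geq 1$ the spaces $H^0(C,\sO_C(m))$ are the fibers of a vector bundle $\sE_m$ of rank $3m+1$. It is compatible with base change and is generated by the forms of degree $m$.

Let $U_i\subset H_3$ be the open subscheme on which the monomials of degrees $2$ and $3$ outside $I_i$ form bases of $\sE_2$ and $\sE_3$. For each listed generator $\mu$ of $I_i$, there is a unique form $g_\mu$ over $U_i$ that vanishes on the universal curve and is the sum of $\mu$ and a combination of monomials outside $I_i$. Its coefficients are regular functions on $U_i$.

\begin{proposition}\label{prop:charts} Both $U_1$ and $U_2$ are isomorphic to $\A^{12}_\Z$, and $C_i\in U_i(\Z)$. The intersection $U_1\cap U_2$ contains a $\Z$-point $C_0$ that is a smooth twisted cubic in every characteristic.
\end{proposition}

\begin{proof} We construct morphisms $\phi_i:\A^{12}_\Z\to U_i$. The second family is the deformation of \cite{PS}, written essentially as in \cite[\S2]{LP}.

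For $i=1$, let $l_1,\dots,l_6$ be universal linear forms in $z,w$, and take the ideal of $2\times2$ minors of
\[
M_1=\begin{pmatrix}x+l_1&l_2\\y+l_3&x+l_4\\l_5&y+l_6\end{pmatrix}.
\]
Each fiber misses the line $z=w=0$, so has codimension two. By the Hilbert--Burch resolution, its Hilbert polynomial is $3m+1$.

For $i=2$, put $x'=x+l_0$, $y'=y+aw$ and $z'=z+bw$, where $l_0$ is a universal linear form in $y,z,w$. Let $l_1-y'$, $l_2$, $l_3$ be universal linear forms in $z',w$, and let $\tau$ be a twelfth parameter. Set
\[
q=l_1y'^2+l_2y'z'+l_3z'^2,\qquad
M_2=\begin{pmatrix}x'-\tau l_2&-\tau l_3\\ \tau l_1&x'\\-z'&y'\end{pmatrix}.
\]
We take the ideal generated by $q$ and the three minors
\[
f_0=x'(x'-\tau l_2)+\tau^2l_1l_3,\quad f_1=x'y'-\tau(l_2y'+l_3z'),\quad f_2=x'z'+\tau l_1y'.
\]
Where $\tau=0$, the ideal is $(x'^2,x'y',x'z',q)$, with Hilbert polynomial $3m+1$. Where $\tau\ne0$, the identity $y'f_2-z'f_1=\tau q$ shows that it is the ideal of minors. It has codimension two, since $f_0$ is monic in $x$ and $q$ is a nonzero form in $y,z,w$. So the Hilbert polynomial is again $3m+1$.

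The base being integral, both families are flat. The fibers over the origin are $C_1$ and $C_2$. Both families contain the twisted cubic $C_0$ defined by the matrix with rows $(x,w)$, $(y,x)$, $(-z,y)$. They therefore define morphisms to $H_3$. The given generators have the generators of $I_i$ as leading monomials, in the reverse lexicographic order for $i=1$ and the lexicographic order for $i=2$. So the monomials outside $I_i$ span $\sE_2$ and $\sE_3$, and $\phi_i$ lands in $U_i$.

We claim that $\phi_i^*:\Gamma(U_i,\sO)\to\Gamma(\A^{12}_\Z,\sO)$ is surjective. For $i=1$, the $g_\mu$ pull back to the minors of $M_1$. Modulo forms in $z,w$, these are
\[
x^2+(l_1+l_4)x-l_2y,\qquad xy+l_6x+l_1y,\qquad y^2-l_5x+(l_3+l_6)y,
\]
and their coefficients generate the ring of parameters. For $i=2$, the forms $g_{xy},g_{xz},g_{y^3}$ pull back to $f_1,f_2,q$. The coefficients of $xw$ in $f_1,f_2$ are $a,b$. Rewriting $q$ in the variables $y',z',w$ then gives the coefficients of $l_1,l_2,l_3$. Finally, $f_2-xz'=l_0z'+\tau l_1y'$. Its coefficient of $y'^2$ is $\tau$, and its remaining coefficients then give $l_0$. This proves the claim.

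It follows that $\phi_i$ has a left inverse, and so is a closed immersion. Both schemes are integral with $12$-dimensional generic fiber, so $\phi_i$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:smooth} For $n\ge3$, the scheme $H_n$ is smooth over $\Z$. Each geometric fiber is irreducible, and the smooth twisted cubics form a dense open subset of it.
\end{theorem}

\begin{proof} Take $n=3$. Smoothness follows from Proposition~\ref{prop:charts} and $(*)$. By $(*)$ again, a geometric fiber is covered by translates of $U_1$ and $U_2$. Each translate is irreducible and meets the orbit of $C_0$. This orbit is the set of twisted cubics; it is irreducible of dimension $12$, hence open. So it is dense.

For general $n$, form the Zariski locally trivial bundle with fiber $H_3$ over $\Gr(4,n+1)$ associated to the universal $\P^3$-bundle. It maps properly to $\Hilb^{3m+1}(\P^n_\Z)$. This map is a monomorphism, because by Lemma~\ref{lem:coh} the $\P^3$ is recovered from a family of curves as the quotient $\sO^{n+1}\to\sE_1$. So it is a closed immersion, and its image is $H_n$.
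\end{proof}

In particular, $H_{n,k}$ is the twisted cubic component over every field $k$. The $\sE_m$ extend to vector bundles on $H_n$ generated by the forms of degree $m$, and $\sE=\bigoplus_j\sE_{m_j}$. A tuple $F=(F_1,\dots,F_r)$ of equations defines a section of $\sE$, whose zeros are the curves contained in $X$.

\section{Twisted cubics on a general complete intersection}

Let $C\subset\P^n$ be the standard twisted cubic $t\mapsto(1:t:t^2:t^3:0:\dots:0)$. Write $R_e$ for the space of polynomials in $t$ of degree $<e$, so that $H^0(\sO_C(m))=R_{3m+1}$. The tangent space $T$ to $H_n$ at $C$ is a subspace of $\Hom(\sI_C,\sO_C)$. If $F$ vanishes on $C$, the derivative of the section $F$ at $C$ is
\[
D_F:T\to\bigoplus_jR_{3m_j+1},\qquad v\mapsto(v(F_j))_j .
\]
Put $q=x_0x_2-x_1^2$ and $q'=x_1x_3-x_2^2$.

\begin{lemma}\label{lem:tangent} Over any field, and over $\Z$, the map
\[
v\mapsto(g_0,\dots,g_{n-2})=\bigl(v(q),v(x_4),\dots,v(x_n),t^{-1}v(q')\bigr)
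\]
is an isomorphism $T\to R_6\oplus R_4^{n-3}\oplus R_6$.
\end{lemma}

\begin{proof} It suffices to work over a field. The quadric $q$ is singular at the point $t=\infty$ of the smooth curve $C$, so $v(q)\in R_7$ vanishes there and lies in $R_6$. Likewise $v(q')$ vanishes at $t=0$. The forms $q,q',x_4,\dots,x_n$ generate $\sI_C$ at the generic point of $C$, so the map is injective. Both sides have dimension $4n$.
\end{proof}

\begin{lemma}\label{lem:example} Over any field there is an $F$ vanishing on $C$ with $D_F$ bijective.
\end{lemma}

\begin{proof} Divide $\{1,\dots,4n\}$ into consecutive intervals $K_0,\dots,K_{n-2}$ of lengths $6,4,\dots,4,6$. Divide it also into consecutive intervals $J_1,\dots,J_r$ of lengths $3m_j+1\ge7$. We identify the elements of $J_j$, in order, with the monomials $1,\dots,t^{3m_j}$. Then $K_0\subset J_1$ and $K_{n-2}\subset J_r$. Every other $K_i$ either lies in some $J_j$ or straddles two intervals $J_j$ and $J_{j+1}$.

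Let $1\le i\le n-3$. If $K_i\subset J_j$, put $e_{ij}=\min K_i-\min J_j$. If $K_i$ straddles $J_j$ and $J_{j+1}$, put $e_{ij}=3m_j-3$ and $e_{i,j+1}=0$. Whenever $K_i$ meets $J_j$, choose a monomial $G_{ij}$ of degree $m_j-1$ in $x_0,\dots,x_3$ restricting to $t^{e_{ij}}$. Otherwise put $G_{ij}=0$. Define
\[
F_j=\delta_{j1}\,x_0^{m_1-2}q+\sum_{i=1}^{n-3}G_{ij}x_{i+3}+\delta_{jr}\,x_3^{m_r-2}q'.
\]
For each $i$ with $K_i\subset J_j$, including $i=0$ and $i=n-2$, the polynomial $g_i$ enters only $v(F_j)$. Its coefficients occupy exactly the positions $K_i$.

Suppose that $D_F(v)=0$. Let $K_i$ straddle $J_j$ and $J_{j+1}$, with $p=|K_i\cap J_j|\in\{1,2,3\}$. The top $p$ coefficients of $v(F_j)$ are in degrees $\ge4$, while an interval straddling $J_{j-1}$ and $J_j$ contributes only in degrees $\le3$. So they equal the top $p$ coefficients of $g_i$. The bottom $4-p$ coefficients of $v(F_{j+1})$ are in degrees $\le2$, while an interval straddling $J_{j+1}$ and $J_{j+2}$ contributes only in degrees $\ge3$. So they equal the bottom $4-p$ coefficients of $g_i$. Hence $g_i=0$.

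The remaining $g_i$ occupy disjoint positions, so they vanish too, and $v=0$.
\end{proof}

\begin{proposition}\label{prop:general} Over any field, the section of $\sE$ defined by a general $F$ has an \'etale zero scheme of degree $N$, consisting of smooth twisted cubics.
\end{proposition}

\begin{proof} Let $V$ be the affine space of tuples $F$, and let $Z\subset H_{n,k}\times V$ be the zero scheme of the universal section. As $V$ generates $\sE$, the scheme $Z$ is a vector bundle over $H_{n,k}$. It is thus smooth and irreducible of dimension $\dim V$. Consider the closed set of points of $Z$ at which $Z\to V$ is not \'etale or the curve is not a smooth twisted cubic. By Lemma~\ref{lem:example} it is a proper subset, so its image in $V$ is not dense. The degree of the general fiber is the top Chern number of $\sE$, which is independent of $k$ by Theorem~\ref{thm:smooth}.
\end{proof}

This proves Theorem~\ref{thm:main}(1). Indeed, a general $X$ is smooth with $\omega_X=\sO_X(d-1)$. The normal bundle of each of the curves has rank $3d-1$, degree $-(3d-1)$ and no nonzero sections.

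\section{Orientations and Euler numbers}

Put $\Lambda=\det\sE\otimes\omega_{H_n/\Z}$. A relative orientation is an isomorphism $\rho:\Lambda\to\sL^{\otimes2}$, taken up to isomorphism of the line bundle $\sL$.

We recall some facts from \cite[Lemmas 6.1 and 6.13, Proposition 6.11]{LP}. The group $\Pic(H_{n,\Q})$ is free on the Pl\"ucker class $h$, a class $\gamma$, and the class $\delta$ of the non-Cohen--Macaulay divisor. Modulo $2$, one has $\omega\equiv(n+1)h$ and
\[
\det\sE_m\equiv\frac{m(3m-1)}2h+\binom m2\gamma+\binom{m-1}2\delta .
\]
The fibers of $H_n\to\Spec\Z$ are integral principal divisors, so $\Pic(H_n)=\Pic(H_{n,\Q})$. Summing over $j$ gives
\begin{equation}\label{eq:Lambda}
\Lambda\equiv(c+d+1)h+c(\gamma+\delta)\pmod{2\Pic(H_n)}.
\end{equation}

\begin{proposition}\label{prop:orient} 1. Suppose that $d$ is odd and $c$ is even. Then $\sE$ has a relative orientation over $\Z$, unique up to sign. If the $m_j$ are odd, the orientation of \cite{LP} is the base change of one of these two.\\[3pt]
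2. In the other cases there is a morphism $\P^1_\Z\to H_n$, passing through $C_1$ or $C_2$, on which $\Lambda$ has odd degree. So $\sE$ is not relatively orientable over any field.
\end{proposition}

\begin{proof} (1) Existence follows from \eqref{eq:Lambda}. Uniqueness holds because $\Pic(H_n)$ is torsion free and the units on $H_n$ are $\pm1$. If $\rho$ is an integral orientation, the orientation of \cite{LP} is then $u\rho$ for some $u\in\Z[1/6]^\times$. To see that $\pm u$ is a square, it suffices to check that their construction is integral at the $\Z$-point $C_1$.

On the Cohen--Macaulay locus, that construction takes the determinants of three complexes. These are the Euler sequence of the Grassmannian, the graded pieces of the Hilbert--Burch resolution, and a presentation of the tangent space to $H_3$. Its remaining identifications send standard bases to standard bases, up to sign. The first two complexes are exact over $\Z$ at $C_1$. Let $M$ be the matrix $M_1$ with all $l_i=0$. At $C_1$, the third complex is
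\[
0\to\Z\to\End(\Z^3)\oplus\End(\Z^2)\xrightarrow{\alpha}\Hom(\Z^2,\Z^3)\otimes\<x,y,z,w\>\to T_{C_1}H_3\to0,
\]
with $\alpha(g,g')=gM-Mg'$. By Proposition~\ref{prop:charts}, the summand $\Hom(\Z^2,\Z^3)\otimes\<z,w\>$ maps isomorphically to $T_{C_1}H_3$. The image of $\alpha$ lies in the complementary summand $\Hom(\Z^2,\Z^3)\otimes\<x,y\>$, of rank $12$. Over any field, $gM=Mg'$ says that $g$ is block triangular, both with upper left block $g'$ and zeros below it, and with lower right block $g'$ and zeros above it. This forces $g$ and $g'$ to be the same scalar. So $\alpha$ has rank $12$ over every field, and the complex is exact over $\Z$.

(2) If $c$ is even and $d$ is even, then $\Lambda\equiv h$. In a $\P^4$ with coordinates $\xi,x,y,z,w$, take the pencil of curves with ideals $(\lambda\xi+\mu x)+(\xi,x,y)^2$. It passes through $C_1$, and $h$ has degree one on it.

If $c$ is odd, take the pencil $(x^2,xy,xz,\lambda y^3+\mu z^3)$ in a fixed $\P^3$. It passes through $C_2$, and lies in $H_3$ by Proposition~\ref{prop:charts}. Here $h$ has degree zero, so $\omega$ has even degree. The bundle $\sE_m$ is the quotient of a trivial bundle by $\sO(-1)^{\binom{m-1}2}$. Thus $\deg\Lambda\equiv\sum_j\binom{m_j-1}2=c-4d$ is odd.
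\end{proof}

Suppose now that $d$ is odd and $c$ is even. We fix an integral orientation, namely that of \cite{LP} when the $m_j$ are odd. For any field $k$, let $Q_k\in\GW(k)$ be the Euler number of \cite{BW}. It has rank $N$ and commutes with field extension. In characteristic $\neq2$ it is the push-forward of the Euler class in hermitian $K$-theory, which is the number $Q$ of \cite{LP}.

By \cite[Theorem 1.1]{BW}, $Q_k$ is the sum of the local indices of any section with isolated zeros. For a section $F$ with \'etale zero scheme, the description of the local index in \cite{KW} turns this into
\begin{equation}\label{eq:PH}
Q_k=\sum_{C\subset X}\Tr_{k(C)/k}\<J(C,F)\>.
\end{equation}
Here the determinant of the derivative of $F$ at $C$ is a generator of $\Lambda\otimes k(C)$, and $J(C,F)$ is the square class that $\rho$ assigns to it.

Let $s$ be the signature of $Q_\R$. The first assertion of the next proposition is an instance of the integrality theorem of \cite[\S5]{BW}. Proposition~\ref{prop:general} allows a short direct proof.

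\begin{proposition}\label{prop:integral} For every field $k$, we have $Q_k=s+\frac{N-s}2\cdot H$. If some $m_j$ is even, then $s=0$.
\end{proposition}

\begin{proof} Let $p$ be a prime. Let $O$ be the localization at the ideal $(p)$ of the polynomial ring over $\Z$ in the coefficients of $F$. This is a discrete valuation ring with uniformizer $p$. Its fraction field $K$ and residue field $\kappa$ are purely transcendental over $\Q$ and $\F_p$.

The zero scheme of the universal section is proper over $O$. By Proposition~\ref{prop:general}, the derivative of the section is invertible along the closed fiber of this scheme, hence everywhere. So the zero scheme is $\Spec O'$, with $O'$ finite \'etale over $O$. Trivializing $\sL$ over the semilocal ring $O'$, we obtain a Jacobian $J\in O'^\times$ and a unimodular form $\beta(f,g)=\Tr_{O'/O}(Jfg)$. By \eqref{eq:PH}, $\beta$ specializes to $Q_K$ and to $Q_\kappa$.

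The form $\beta\perp\<1\>$ is diagonalizable over $O$, as one sees by lifting an orthogonal basis from $\kappa$. Hence the first residue of $Q_K$ in $W(\kappa)$ is $Q_\kappa$, and the second residue is zero; see \cite[Chapter IV, \S1]{MH} for these maps. Residues are compatible with the extension $\Z_{(p)}\subset O$, and $W(\F_p)\to W(\kappa)$ is injective. So $Q_\Q$ has first residue $Q_{\F_p}$ and second residue zero, at every $p$.

The exact sequence $0\to\Z\to W(\Q)\to\bigoplus_pW(\F_p)$ of \cite[Chapter IV, \S2]{MH} now shows that $Q_\Q=s$ in $W(\Q)$. Taking first residues gives $Q_{\F_p}=s$ in $W(\F_p)$. An element of $\GW$ is determined by its rank and Witt class. This proves the formula for prime fields, and so for all fields.

If $m_j$ is even, replacing $F_j$ by $-F_j$ multiplies every Jacobian by $(-1)^{3m_j+1}=-1$. Applying \eqref{eq:PH} over $\R$ gives $s=-s$.
\end{proof}

The weights in \eqref{eq:PH} can be written down explicitly.

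\begin{proposition} There is a sign $\eta$, depending only on the multidegree and $\rho$, with the following property. Let $C$ be a smooth twisted cubic over a field $K$ that is a simple zero of $F$. Apply an element of $\SL_{n+1}(K)$ that makes $C$ standard. Then $J(C,F)=\eta\det D_F$ modulo squares, where $D_F$ is written in the monomial bases given by Lemma~\ref{lem:tangent}.
\end{proposition}

\begin{proof} The curve $C$ has a line bundle of odd degree, so it is isomorphic to $\P^1_K$. It is therefore a $\GL_{n+1}(K)$-translate of the standard cubic. As $n\ge4$, we may rescale $x_n$ to make the determinant one. The group $\SL_{n+1}(K)$ acts on $\rho$ through a homomorphism to $K^\times/K^{\times2}$, which is trivial because the group is perfect. Finally, the monomial bases give a generator of $\Lambda$ at the standard cubic over $\Z$, and $\rho$ sends it to a square or to minus a square.
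\end{proof}

We now treat the cases with no orientation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)] For $Y$ smooth and proper over $k$ and a line bundle $L$ on $Y$, put $W_0(Y,L)=H^{\dim Y}(Y,\sW(\omega_Y\otimes L))$. This is the cokernel of the last map of the Gersten--Witt complex, and it is covariant for proper maps \cite{Fasel}. It is generated by the images $G_y$ of the groups $W(K)$, for $K/k$ finite and $y\in Y(K)$. We must show that $W_0(H_{n,k},\Lambda^{-1})=0$.

By Milnor's exact sequence for $W(K(t))$, the group $W_0(\P^1_K,\sO(e))$ is generated by the image of any one $K$-point. It vanishes for $e$ odd, since the constant forms then have zero residue on $\A^1_K$ and arbitrary residue at infinity. Hence $G_y=G_{y'}$ when $y$ and $y'$ are joined by a chain of maps $\P^1_K\to H_n$. By Proposition~\ref{prop:orient}(2), $G_y=0$ for one of $y=C_1,C_2$.

It remains to join any $y\in H_n(K)$ to both $C_1$ and $C_2$. A split Borel subgroup of $\GL_{n+1}$ has a subnormal series $(\bB_i)$ with quotients $\G_a$ or $\G_m$. If a $K$-point is fixed by $\bB_i$, its orbit map $\bB_{i+1}/\bB_i\to H_n$ extends to $\P^1_K$. The extension sends $\infty$ to a $K$-point fixed by $\bB_{i+1}$. So $y$ is joined to a Borel-fixed point. Such a point lies over the fixed point of the Grassmannian, so it is $C_1$ or $C_2$ by Lemma~\ref{lem:Borel}. Each $C_i$ is joined to $C_0$ by a line in $U_i\cong\A^{12}$.
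\end{proof}

\section{A closed formula for the signature}

From now on, $d$ and all the $m_j$ are odd. The polynomials $A$ and $B$ have degree $4d$, and $A$ is palindromic. Put $A(a,b)=a^{4d}A(b/a)$ and $B(a,b)=a^{4d}B(b/a)$.

We recall the localization formula of \cite[\S\S8--9 and Appendix A]{LP}. We have multiplied together the contributions of the $\sE_{m_j}$, and cancelled the signs common to numerator and denominator.

\begin{theorem}[Levine--Pauli]\label{thm:LP} Write $n+1=2\nu+\varepsilon$ with $\varepsilon\in\{0,1\}$. For positive odd integers $a_1\gg\dots\gg a_\nu$, we have
\[
s=\sum_{1\le i<j\le\nu}\frac{G(a_i,a_j)}{(a_ia_j)^\varepsilon\prod_{l\ne i,j}(a_i^2-a_l^2)(a_j^2-a_l^2)},\qquad G(a,b)=P(ab)^r\sum_{l=1}^6\frac{E_l}{T_l},
\]
where $E_l$ and $T_l$ are as follows.
\[
\begin{array}{c|l|l}
l&E_l&T_l\\ \hline
1&b^{2d}A(a,-b)&-4ab(a+b)(a-b)^2(a+3b)\\
2&a^{2d}A(a,-b)&-4ab(a+b)(a-b)^2(3a+b)\\
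3&b^{2d}A(a,b)&4ab(a-b)(a+b)^2(a-3b)\\
4&a^{2d}A(a,b)&4ab(a-b)(a+b)^2(3a-b)\\
5&b^{2d}B(a,b)&(a^2-b^2)^2(9a^2-b^2)\\
6&a^{2d}B(b,a)&(a^2-b^2)^2(9b^2-a^2)
\end{array}
\]
\end{theorem}

Define
\[
u(t)=\frac{(1-t)A(t)}{4t^d(1-3t)},\qquad v(t)=\frac{B(t)}{t^{d-1}(9-t^2)},
\]
and
\[
\theta(t)=u(-t)+u(-1/t)+u(t)+u(1/t)+v(t)+v(1/t).
\]
Comparing these six terms, in order, with the six rows of the table gives
\begin{equation}\label{eq:theta}
(a^2-b^2)^2G(a,b)=P(ab)^{n-1}\theta(b/a).
\end{equation}

\begin{lemma}\label{lem:values} We have $A(-1)=B(1)$ and $s_0=P\cdot3^{d-1}A(1/3)=P\cdot3^{-d-1}B(3)$.
\end{lemma}

\begin{proof} For $m=2\ell+1$, one has
\begin{gather*}
m\prod_{i=1}^{m-1}(2i-m)=(-1)^\ell\,m!!\,(m-2)!!=\prod_{i=1}^\ell(1-4i^2),\\
m\prod_{i=1}^{m-1}(m+2i)=\frac{(3m)!!}{3\cdot m!!}=3^\ell\prod_{i=1}^\ell(36i^2-1).
\end{gather*}
Take the product over the $m_j$, using $\sum_j(m_j-1)/2=2d$ and $n=3d+r$.
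\end{proof}

\begin{lemma}\label{lem:theta} The function $\theta$ is an even Laurent polynomial, with exponents between $-(3d-1)$ and $3d-1$. Moreover $\theta(1)=0$.
\end{lemma}

\begin{proof} As $v$ is even, $\theta$ is invariant under $t\mapsto-t$ and $t\mapsto1/t$. Apart from $0$ and $\infty$, its only possible poles are simple ones at $\pm3$ and $\pm1/3$. At $t=1/3$ only $u(t)$ and $v(1/t)$ are singular. Their residues are $-3^dA(1/3)/18$ and $3^{-d}B(3)/18$, which cancel by Lemma~\ref{lem:values}. The other three points follow by symmetry.

Each term has a pole of order at most $3d$ at zero. Since $\theta$ is even and $3d$ is odd, $\theta$ has a pole of order at most $3d-1$. Finally, $\theta(1)=2u(-1)+2v(1)=(B(1)-A(-1))/4=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:closed}] Put $z_i=a_i^2$ and $f(z)=\prod_i(z-z_i)$. For $i\ne j$,
\[
f'(z_i)f'(z_j)=-(z_i-z_j)^2\prod_{l\ne i,j}(z_i-z_l)(z_j-z_l).
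\]
By Theorem~\ref{thm:LP} and \eqref{eq:theta}, therefore,
\[
s=-\frac P2\sum_{i,j=1}^\nu\frac{(z_iz_j)^{\nu-1}\,\theta(a_j/a_i)}{f'(z_i)f'(z_j)}.
\]
The diagonal terms may be included because $\theta(1)=0$.

Write $\theta=\sum_e\theta_et^{2e}$, where $|e|\le(3d-1)/2\le\nu-1$. The contribution of $\theta_e$ to the double sum is
\[
\theta_e\Bigl(\sum_i\frac{z_i^{\nu-1-e}}{f'(z_i)}\Bigr)\Bigl(\sum_j\frac{z_j^{\nu-1+e}}{f'(z_j)}\Bigr).
\]
By Lagrange interpolation, $\sum_iz_i^l/f'(z_i)$ is $0$ for $0\le l<\nu-1$, and is $1$ for $l=\nu-1$. Only $e=0$ survives, so $s=-P\theta_0/2$.

Now $\theta_0$ is the mean value of $\theta$ on the unit circle, where $u$ and $v$ are regular. Let $\bar u,\bar v$ be their mean values. The substitutions $t\mapsto\pm t^{\pm1}$ preserve means, so $s=-P(2\bar u+\bar v)$. Inside the circle, $u(t)/t$ has poles only at $0$ and $1/3$, and $v(t)/t$ only at $0$. The residue theorem gives
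\[
\bar u=[t^d]\frac{(1-t)A(t)}{4(1-3t)}-\frac{3^{d-1}A(1/3)}2,\qquad \bar v=[t^d]\frac{tB(t)}{9-t^2}.
\]
With Lemma~\ref{lem:values}, this is \eqref{eq:closed}.
\end{proof}

Together with Propositions~\ref{prop:orient} and~\ref{prop:integral}, this completes the proof of Theorem~\ref{thm:main}.

\begin{ex}\label{ex:CY} There are two cases with $d=1$. For the quintic, $A=120+770t+\cdots$, and
\[
s=\frac{15!!}{3^5}-15\Bigl(505+\frac19\Bigr)=765.
\]
For $(3,3)$, we have $A=36+180t+\cdots$, and $s=1225-9(126+\frac19)=90$. For $d=3$, the formula gives $136498002303600$ for $(7,7)$ and $1833366298500$ for $(5,5,5)$. These four values agree with \cite{LP}.
\end{ex}

\section{Counting real twisted cubics}

The terms of \eqref{eq:closed} have opposite signs and can be of comparable size. We estimate the difference by reading it as a probability.

Write $A(t)=\sum_iA_it^i$, and let $S$ be a random variable with
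\[
p_i:=\Pr(S=i)=\frac{3^{-i}A_i}{A(1/3)}.
\]
The factorization of $A$ shows that $S$ is a sum of $4d$ independent Bernoulli variables, with means $(m_j-i)/(m_j+2i)$ for $1\le i<m_j$. We have
\[
[t^d]\frac{(1-t)A(t)}{2(1-3t)}=\frac12A_d+\sum_{i<d}3^{d-1-i}A_i .
\]
So Lemma~\ref{lem:values} turns \eqref{eq:closed} into
\begin{equation}\label{eq:prob}
\frac s{s_0}=\Pr(S\ge d)-\frac32p_d-\zeta,\qquad \zeta=\frac{3^{d+1}}{B(3)}\,[t^d]\frac{tB(t)}{9-t^2}.
\end{equation}

\begin{lemma}\label{lem:est} 1. The mean of $S$ is at least $38d/35$, and its variance is at most $d$.\\[2pt]
2. For $0\le i<2d$, we have $p_{i+1}\ge\frac{4d-i}{3(i+1)}\,p_i$.\\[2pt]
3. We have $|\zeta|\le\frac38(3/49)^d$ and $s<s_0$.
\end{lemma}

\begin{proof} (1) Fix $m=m_j$, and put $y_i=4i(m-i)/m^2$. The Bernoulli means with indices $i$ and $m-i$ add up to $(3-y_i)/(3+y_i)$. This is a convex decreasing function of $y_i$. The average of $y_1,\dots,y_{m-1}$ is $2(m+1)/(3m)\le8/9$. By Jensen's inequality, each of the $2d$ pairs contributes on average at least $19/35$. Each Bernoulli variable has variance at most $1/4$.

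(2) The factors of $A$ pair up as
\[
(i+(m-i)t)(m-i+it)=i(m-i)(1+t)^2+(m-2i)^2t.
\]
So $A$ is a nonnegative combination of the polynomials $t^l(1+t)^{4d-2l}$. If $l>i$, such a polynomial has no $t^i$ term. If $l\le i$, the ratio of its coefficients of $t^{i+1}$ and $t^i$ is $(4d-i-l)/(i+1-l)$. This is at least $(4d-i)/(i+1)$, since $4d-i\ge i+1$.

(3) Let $B^+=\prod_j\prod_{i=1}^{(m_j-1)/2}(1+4i^2)$. Cauchy's estimate on the unit circle gives
\[
\Bigl|[t^d]\frac{tB(t)}{9-t^2}\Bigr|\le\frac{B^+}8.
\]
Since $7(1+4i^2)\le36i^2-1$, we have $B^+/B(3)\le7^{-2d}$. This gives the bound on $\zeta$. Also $1+4i^2\le2i(2i+1)$, so $B^+\le\prod_jm_j!=A_0$. Hence $s_0-s\ge P(A_0/2-A_0/8)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}] For $d=1$, Example~\ref{ex:CY} gives $s/s_0=18/245$ for $(3,3)$, and $s/s_0>0.09$ for the quintic.

Let $d\ge3$. By Lemma~\ref{lem:est}(2), $p_{d+1}\ge\frac34p_d$ and $p_{d+2}\ge\frac8{15}p_{d+1}$. Thus $p_d\le\frac{20}{43}\Pr(S\ge d)$. Cantelli's one-sided Chebyshev inequality and Lemma~\ref{lem:est}(1) give
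\[
\Pr(S\le d-1)\le\frac d{d+(1+3d/35)^2}\le\frac{35}{47},
\]
where we used $(1+3d/35)^2\ge12d/35$. By \eqref{eq:prob} and Lemma~\ref{lem:est}(3),
\[
\frac s{s_0}\ge\frac{13}{43}\cdot\frac{12}{47}-\frac38\Bigl(\frac3{49}\Bigr)^3>0.077>\frac{18}{245}.
\]

For any $d$, Hoeffding's inequality \cite{Hoeffding} gives
\[
\Pr(S\le d)\le\exp\Bigl(-\frac{2(3d/35)^2}{4d}\Bigr)\le e^{-d/300}.
\]
Hence $1-s/s_0\le\frac32\Pr(S\le d)+|\zeta|\le2e^{-d/300}$.

Finally, let $X$ be general and real. By Proposition~\ref{prop:general}, formula \eqref{eq:PH} applies and all the curves in it are smooth. A real curve contributes $\pm1$ to the signature, and a conjugate pair contributes $0$. So there are at least $s$ real curves.
\end{proof}

For hypersurfaces, this gives a square root law like the one found for lines in \cite{FK1,OT}.

\begin{corollary} Let $m\equiv5\pmod8$ and $n=(3m+1)/4$. A general real hypersurface of degree $m$ in $\P^n$ contains at least $(1-o(1))\,(3m)!!/3^{n+1}$ real twisted cubics as $m\to\infty$. This is at least $N^{1/2-o(1)}$, where $N$ is the number of its complex twisted cubics.
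\end{corollary}

\begin{proof} Here $d=(m-1)/4$ is odd, and the first statement is Theorem~\ref{thm:bounds}. It gives $\log s=\frac32m\log m+O(m)$.

The tuples of $n+1$ binary cubics on which the equation of the hypersurface vanishes are cut out by $3m+1$ equations of degree $m$. The parametrizations of each twisted cubic are dense in an irreducible component of this locus, and different cubics give different components. So $N\le m^{3m+1}$, by B\'ezout's inequality \cite[\S12.3]{Fulton}.
\end{proof}

\end{document}
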